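\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BO}{\mathbb{B}}
\newcommand{\RQ}{\mathsf{RQ}}
\newcommand{\ZP}{\mathsf{ZP}}
\newcommand{\II}{\mathsf{II}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\va}{\mathbf{a}} \newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}} \newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}} \newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}} \newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}} \newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}} \newcommand{\vz}{\mathbf{z}}
\newcommand{\vo}{\mathbf{0}}

\title{One Route Short: A Simple Proof of the Lower Bound\\
for Randomized Fixed-Point Computation}
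\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Chen and Teng proved that a randomized algorithm needs
$(n/c^d)^{d-1}$ queries to find a fixed point of a discrete Brouwer function
over $[1:n]^d$, where $c$ is a constant. Their proof keeps track of what an
algorithm has learned about a recursively defined random path, and then turns
that path into a function through several families of gadgets. We ask:
\begin{center}
\emph{Can the bound be proved without tracking what the algorithm knows?}
\end{center}
We give a short, self-contained proof that does so. It deletes one random route
from a nonblocking switching network, and it obtains the Brouwer function from
one labeling rule for moving particles. There is no induction on the dimension.
The proof gives the stronger bound $\big(n/(10^4d)\big)^{d-1}$ for all $d\ge2$
and $n\ge 10^4d$.
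\end{abstract}

\section*{Prologue}

\begin{quotation}
\begin{itemize}
\item[Scene 1:] \emph{A switchboard has a thousand callers and 999 outgoing
lines, all in use. You are sent to find the caller who is still waiting. You
inspect a few cords and write down a name.}

\item[Scene 2:] \emph{The same switchboard, except that someone has pulled out a
random cord before you arrive. It is probably not among the few that you inspect,
so you write down the same name. But two callers are waiting now, and the cord
could have belonged to either. How did you know which one to choose?}
\end{itemize}
\end{quotation}

\section{Introduction}

Local search and fixed-point computation over the grid $[1:n]^d$ can both be
solved by following a path. For local search, Aldous~\cite{Ald} showed that
random sampling lets an algorithm skip most of the path, so that about $n^{d/2}$
queries suffice. Chen and Teng~\cite{CT} showed that fixed points admit no such
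shortcut: for every fixed $d$, the deterministic $O(n^{d-1})$-query algorithm of
Chen and Deng~\cite{CD05} is optimal up to a constant factor even among
randomized algorithms.

Their proof has two long parts. The probabilistic part builds a random string
from a tree of permutations. It shows, by induction on $d$, that the end of the
string stays nearly uniform given the algorithm's knowledge, and it controls the
growth of that knowledge at every level of the tree. The geometric part converts
the string into a grid graph, removes the crossings, puts all turns into a
canonical form, and defines the function around each kind of turn. The last two
steps are again inductions on $d$.

\subsection*{Our Main Result}

We prove the theorem of Chen and Teng, with $10^4d$ in place of their $c^d$, by
replacing both parts.

For the probabilistic part, take a switching network with $N+1$ inputs and $N$
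outputs, and fill it with $N$ disjoint routes chosen uniformly at random. One
input is idle. If we delete a random route, then two inputs are idle. A union
bound shows that each of them is the original one with probability at least
$1/3$, even given \emph{all} the remaining routes. So an algorithm that finds the
idle input must touch the deleted route with probability at least $1/3$, and this
takes $N/3$ queries.

For the geometric part, we regard the last coordinate of the grid as time, and
the routes as particles moving in $\Z^{d-1}$. Every particle carries the same
pattern of labels, which is simply translated as the particle moves. Turns
therefore need no treatment. A reflection in a hyperplane leads the outputs back
to the inputs, and the only loose end is at the idle input.

\subsection*{Related Work and Technical Contributions}

Deterministic lower bounds for fixed points are due to Hirsch, Papadimitriou and
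Vavasis~\cite{HPV} and to Chen and Deng~\cite{CD05}. After~\cite{CT}, Chen, Sun
and Teng~\cite{CST} proved a quantum lower bound of $\Omega(n^{(d-1)/2})$.
Br\^anzei and Li~\cite{BL} treated algorithms with few rounds, using the
geometric reduction of~\cite{CT} as a black box. We know of no earlier short
proof of the randomized bound.

The work closest to our probabilistic argument concerns critical block
sensitivity, a measure due to Huynh and Nordstr\"om~\cite{HN}. G\"o\"os and
Pitassi~\cite{GP} bound it by altering an instance along a route, so that the old
solution cannot be told from a new one. G\"o\"os and Rubinstein~\cite{GR} apply
this idea to End-of-Line in two glued butterfly networks, and obtain a bound that
is linear up to logarithmic factors. Our deletion argument is an instance of
their method. Our network is a variant of the nonblocking networks of
Clos~\cite{Clos}. Counting blocked middle nodes is a classical way to analyze
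such networks~\cite{Clos,Can}, and routing through a random middle node is
familiar from Valiant and Brebner~\cite{VB}.

On the geometric side, insulating a path from a constant background goes back
to~\cite{HPV}. Our choice of labels for the core, the wall, the background and
the bottom face follows~\cite{CT}, where paths also change one coordinate at a
time and parity also helps to decode a position. Reconnecting two paths where
they cross is due to Chen and Deng~\cite{CD09}. A clock coordinate appears in the
lower bounds for local search of Aaronson~\cite{Aar} and Zhang~\cite{Zha}, and
joining outputs to inputs is the usual closure of a braid.

We add two things to these ideas. First, the uniform distribution on
\emph{disjoint} routes in a nonblocking network is symmetric enough for the
deletion argument. Thus there is no congestion to control and no logarithm is
lost. Second, this network can be realized as a Brouwer function by translating
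one pattern and reflecting once. The proof uses no result from the cited papers.

\subsection*{Paper Organization}

Section~\ref{sec:problems} defines the fixed-point problem and an auxiliary
problem, \textsf{Idle-Input}. Section~\ref{sec:reduction} reduces the second to
the first and derives the main theorem from a lower bound for
\textsf{Idle-Input}. Section~\ref{sec:lower} proves that lower bound.

\section{Two High-Dimensional Search Problems}\label{sec:problems}

We write $[a:b]$ for $\{a,a+1,\dots,b\}$ and $\ve_i$ for the $i$th unit vector,
in any dimension. All distances are taken in the maximum norm $\|\cdot\|$.

The \emph{randomized query complexity} of a problem is the infimum, over
randomized algorithms that solve every instance with probability one, of the
largest expected number of queries on an instance.

\subsection{Discrete Brouwer Fixed-Points}

\begin{defi}[Brouwer Functions]
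A map $f:[1:n]^d\to\{\vo,\pm\ve_1,\dots,\pm\ve_d\}$ is \emph{bounded} if
$\vr+f(\vr)\in[1:n]^d$ for all $\vr$. It is \emph{direction-preserving} if
$\|\vr-\vr'\|\le1$ implies $\|f(\vr)-f(\vr')\|\le1$; that is, points at distance
one never receive opposite unit vectors. A \emph{Brouwer function} is a map with
both properties.
\end{defi}

Every Brouwer function has a zero~\cite{IMT}, which is a fixed point of
$\vr\mapsto\vr+f(\vr)$. As in~\cite{CT}, the problem $\ZP^d$ is to \emph{find a
zero of a Brouwer function over $[1:n]^d$ by querying its values}. We denote its
randomized query complexity by $\RQ^d_{\ZP}(n)$.

\begin{theo}[Main Theorem]\label{thm:main}
For all $d\ge2$ and $n\ge10^4d$,
\[
\RQ^d_{\ZP}(n)\ \ge\ \left(\frac{n}{10^4\,d}\right)^{d-1}
\ \ge\ \left(\frac{n}{200^{\,d}}\right)^{d-1}.
\]
\end{theo}

The last expression is the bound of~\cite[Theorem~2.2]{CT}, with
$c=200$.\footnote{For $d=1$ that theorem says only that one query is needed. This
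holds for $n\ge2$, since the Brouwer functions $\sign(1-x)$ and $\sign(2-x)$ have
no common zero.} Algorithms that may fail are covered as well. Suppose that one
succeeds on every instance with probability at least $\rho$, using at most $q$
queries in expectation. Checking its answer with one query and repeating until it
succeeds gives $\RQ^d_{\ZP}(n)\le(q+1)/\rho$.

\subsection{Idle-Input}

Fix integers $k\ge1$ and $m\ge2$. The sets of \emph{inputs} and \emph{outputs}
are
\[
A=[1:m]^k\qquad\text{and}\qquad B=A\setminus\{\va^*\},
\quad\text{where }\va^*=(m,\dots,m).
\]
A \emph{node} is a pair $(j,\vu)$ with $j\in[0:2k]$ and $\vu\in[1:5m]^k$. We call
$j$ its \emph{layer}.

\begin{defi}[Routes and Routings]
The \emph{route} from $\va\in A$ to $\vb\in B$ via $\vc\in[1:5m]^k$ consists of
the nodes $(0,\vu_0),\dots,(2k,\vu_{2k})$, where for $j\in[0:k]$,
\[
\vu_j=(c_1,\dots,c_j,a_{j+1},\dots,a_k)\qquad\text{and}\qquad
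\vu_{2k-j}=(c_1,\dots,c_j,b_{j+1},\dots,b_k).
\]
A \emph{routing} is a set of pairwise disjoint routes. An input (output) is
\emph{idle} in it if none of its routes starts (ends) there. A routing is
\emph{full} if no output is idle.
\end{defi}

A full routing has $m^k-1$ routes and exactly one idle input. Full routings
exist, because Lemma~\ref{lem:key} below lets us add routes one at a time.

Every routing $F$ defines an oracle $\BO_F$. Given a node, it returns the whole
route of $F$ that contains the node, or ``no'' if there is none. The problem
\textsf{Idle-Input}, or $\II^k$, is to \emph{find the idle input of a full
routing $F$ by querying $\BO_F$}. We denote its randomized query complexity by
$\RQ^k_{\II}(m)$. Section~\ref{sec:lower} proves the following bound.

\begin{theo}[Complexity of $\II^k$]\label{thm:idle}
For all $k\ge1$ and $m\ge2$, $\ \RQ^k_{\II}(m)\ge(m^k-1)/3$.
\end{theo}

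\section{Reduction Between the Search Problems}\label{sec:reduction}

Throughout this section, $d=k+1$.

\begin{theo}[From $\II^k$ to $\ZP^d$]\label{thm:reduction}
If $n>400km$, then $\RQ^k_{\II}(m)\le3^k\cdot\RQ^d_{\ZP}(n)$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=\lfloor(n-1)/(400k)\rfloor$. Then $m\ge25$ and
$400km<n\le400k(m+1)\le416km$. By Theorems~\ref{thm:idle}
and~\ref{thm:reduction},
\[
\RQ^d_{\ZP}(n)\ \ge\ \frac{m^k-1}{3^{k+1}}\ \ge\ \frac{m^k}{6\cdot3^k}
\ \ge\ \Big(\frac{m}{18}\Big)^k\ \ge\ \Big(\frac{n}{7488\,k}\Big)^k.\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:reduction}, fix a full routing $F$ with idle input
$\vw$. We write a point of $\Z^d$ as $(\vx,t)$, with \emph{position}
$\vx\in\Z^k$ and \emph{time} $t\in\Z$. We turn the routes into moving particles,
close up their trajectories, and label the grid around them. See
Figure~\ref{fig:closure}.

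\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6,font=\small]
\fill[gray!18] (0.5,0) rectangle (5,2.4);
\draw (-4,-2.8) rectangle (5.6,5);
\draw[dashed] (0,-2.8)--(0,5) node[above]{$x_1=0$};
\draw[very thick] (3,-2.8)--(3,0)--(4.3,1.2)--(2,2.4)--(0,4.4)
  --(-2,2.4)--(-2,0)--(0,-2)--(2,0);
\draw[very thick] (1,0)--(2.6,1.2)--(1,2.4)--(0,3.4)
  --(-1,2.4)--(-1,0)--(0,-1)--cycle;
\fill (2,0) circle (5pt);
\node[right] at (5.6,2.4) {$t=T$};
\node[right] at (5.6,0) {$t=0$};
\node[right] at (5.6,-2.8) {$t=-L$};
\node[below] at (3,-2.8) {$\vp^*$};
\end{tikzpicture}
\caption{A sketch of the trajectories for $d=2$ and $m=3$. Only the shaded part
depends on $F$. The zeros of the Brouwer function are at the dot, which marks the
idle input.}\label{fig:closure}
\end{figure}

\subsection{From Routes to Particles}

Let $S=10m-1$. We give each route $R$ a walk $\gamma_R:[0:2kS]\to\Z^k$. Its
consecutive nodes $(j,\vu)$ and $(j+1,\vv)$ have $\vu$ and $\vv$ equal except
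possibly in coordinate $i=\min\{j+1,2k-j\}$. For $\sigma\in[0:S]$, let
$\gamma_R(jS+\sigma)$ be the vector $2\vu$ with its $i$th coordinate replaced by
\begin{equation}\label{eq:tent}
\min\{\,2u_i+\sigma,\ \ 2v_i+S-\sigma\,\}.
\end{equation}
Since $|2u_i-2v_i|<S$, this piece starts at $2\vu$ and ends at $2\vv$, so the
pieces fit together. In each step the walk moves by at most one, along an axis
that does not depend on $R$. All its coordinates lie in $[2:15m]$, because a
minimum of two numbers is at most their average.

\begin{lemm}[A Position Determines a Node]\label{lem:node}
For all $s\in[0:2kS]$ and $\vy\in\Z^k$, there is a node $\nu(s,\vy)$, independent
of $F$, that belongs to every route $R$ with $\gamma_R(s)=\vy$. In particular,
the points $\gamma_R(s)$, $R\in F$, are distinct.
\end{lemm}

\begin{proof}
Write $s=jS+\sigma$ and suppose $\gamma_R(s)=\vy$. As $S$ is odd, the two terms
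in~\eqref{eq:tent} have different parities. So $2\vu=\vy-\sigma\ve_i$ if
$y_i-\sigma$ is even, and $2\vv=\vy-(S-\sigma)\ve_i$ otherwise. In both cases
$(s,\vy)$ determines a node of $R$. If there is no such $R$, any node will do.
\end{proof}

We now stretch space and time by a factor of $9$. Let $T=18kS$. For each
$s\in[0:2kS-1]$ and $R\in F$, place a particle at $9\gamma_R(s)$ at time $9s$,
and move it at constant speed so that it reaches $9\gamma_R(s+1)$ at time $9s+9$.
There is one exception:
\begin{center}
\emph{If two particles would exchange places during a step, both stay where they
are.}
\end{center}
The exception does not alter the set of positions at the end of the step. Hence
the set $Q_t\subset\Z^k$ of positions at time $t$ is well defined for every
$t\in[0:T]$, and
\[
Q_0=18\,(A\setminus\{\vw\}),\qquad Q_T=18B,\qquad Q_t\subset[18:135m]^k.
\]

\begin{lemm}[Separation and Locality]\label{lem:particles}
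Let $t\in[0:T]$. Distinct points of $Q_t$ are at distance at least $9$. For every
$\vx\in\Z^k$, the points of $Q_t$ within distance $3$ of $\vx$ can be found with
at most $3^k$ queries to $\BO_F$.
\end{lemm}

\begin{proof}
Let $t$ lie in the step $[9s:9s+9]$, in which all motion is parallel to $\ve_i$.
Two particles that differ in another coordinate differ there by at least $9$
throughout the step. For any other pair, the difference of the $i$th coordinates
is an affine function of time, and by Lemma~\ref{lem:node} it is a nonzero
multiple of $9$ at both ends of the step. Each particle moves by at most $9$, so
the difference could change sign only if the two particles exchanged places. We
have excluded this, so its absolute value stays at least $9$.

For the second claim, query $\nu(s,\vy)$ for all $\vy$ with
$\|9\vy-\vx\|\le12$. There are at most $3^k$ such $\vy$, and we learn every
$R\in F$ with $\|9\gamma_R(s)-\vx\|\le12$. The particle of $R$ can come within
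distance $3$ of $\vx$ during this step only if both $9\gamma_R(s)$ and
$9\gamma_R(s+1)$ are within distance $12$ of $\vx$. In that case we have learned
$R$, and also the route $R'\in F$ with $\gamma_{R'}(s)=\gamma_R(s+1)$ if there is
one. So we know whether the exception applies to $R$, and hence where its
particle is.
\end{proof}

\subsection{Closing the Trajectories with a Mirror}

Outside the time interval $[0:T]$, we let the particles at $18B$ drift in
direction $-\ve_1$. One more particle waits at $\vp^*=18\va^*$ until time $0$.
Formally, for $t\in\Z$ put $\delta(t)=\max\{-t,\,0,\,t-T\}$ and
\[
P^-_t=\{\,18\vb-\delta(t)\,\ve_1:\ \vb\in B\,\},\qquad
P^+_t=\begin{cases}
P^-_t\cup\{\vp^*\}&\text{if }t\le0,\\
Q_t&\text{if }0<t<T,\\
P^-_t&\text{if }t\ge T.
\end{cases}
\]
The half-space $x_1\ge0$ will show $P^+_t$, and the half-space $x_1\le0$ will
show the mirror image of $P^-_t$. For each sign $\epsilon\in\{+,-\}$, these sets
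have three properties.

\begin{description}
\item[\ \ (A.1)] Distinct points of $P^\epsilon_t$ are at distance at least $9$.
\item[\ \ (A.2)] If $\vp\in P^\epsilon_t$ and $|t-t'|\le1$, then some
$\vp'\in P^\epsilon_{t'}$ has $\|\vp-\vp'\|\le1$, unless
$(\epsilon,t,\vp)=(+,0,18\vw)$.
\item[\ \ (A.3)] $P^+_t$ and $P^-_t$ contain the same points with first
coordinate less than $18$.
\end{description}

For (A.1), use Lemma~\ref{lem:particles} and note that every $\vb\in B$ has a
coordinate $b_i\le m-1$. In that coordinate, $18\vb-\delta(t)\ve_1$ is at least
$18$ below $\vp^*$. Property (A.2) holds because all speeds are at most one,
$P^+_0=Q_0\cup\{18\vw\}$, and $P^+_T=Q_T$. Property (A.3) holds because the two
sets can differ only in points of $\{\vp^*\}$, $18B$ or $Q_t$.

\subsection{From Particles to $\ZP^d$: Proof of Theorem~\ref{thm:reduction}}

\subsubsection*{The Pattern Around a Particle}

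For $\vz\in\Z^k$, define
\begin{align*}
\mu(\vz)&=\begin{cases}
\ve_d&\text{if }\|\vz\|\le1,\\
-\sign(z_i)\,\ve_i&\text{otherwise, where $i$ is the least index with }|z_i|\ge2,
\end{cases}\\[0.5ex]
\lambda(\vz)&=\begin{cases}
\mu(\vz)&\text{if }\|\vz\|\le3,\\
-\ve_d&\text{otherwise.}
\end{cases}
\end{align*}
Thus $\lambda$ has a core that points up, a wall that points toward the core, and
a background that points down.

\begin{lemm}[No Opposite Labels]\label{lem:labels}
If $\|\vz-\vz'\|\le2$, then neither $\mu(\vz')$ nor $\lambda(\vz')$ equals
$-\mu(\vz)$.
\end{lemm}

\begin{proof}
If $\mu(\vz)=\ve_d$, then $\|\vz'\|\le3$, so $\lambda(\vz')=\mu(\vz')\ne-\ve_d$.
Otherwise $\mu(\vz)=-\sign(z_i)\ve_i$ with $|z_i|\ge2$. The opposite label at
$\vz'$ would require $|z'_i|\ge2$ with the opposite sign, and then
$|z_i-z'_i|\ge4$.
\end{proof}

\subsubsection*{The Brouwer Function}

Let $L=200km$, and translate the grid $[1:n]^d$ to $[-L:n-1-L]^d$. Since $n>2L$,
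it contains $[-L:L]^d$. For a grid point $(\vx,t)$, put
$\hat\vx=(|x_1|,x_2,\dots,x_k)$ and let $\epsilon$ be the sign of $x_1$. Define
$f(\vx,t)$ by the first rule that applies:
\begin{enumerate}
\item If $t=0$ and $\|\vx-18\vw\|\le3$, then $f(\vx,t)=\vo$.
\item If $t=-L$, then $f(\vx,t)=\mu(\vx-\vp^*)$.
\item If some $\vp\in P^\epsilon_t$ has $\|\hat\vx-\vp\|\le3$, then
$f(\vx,t)=\mu(\hat\vx-\vp)$.
\item Otherwise, $f(\vx,t)=-\ve_d$.
\end{enumerate}
The point $\vp$ in Rule~3 is unique by (A.1). When $x_1=0$, both choices of
$\epsilon$ give the same value by (A.3), and we may use either.

\begin{lemm}[Correctness]\label{lem:brouwer}
The map $f$ is a Brouwer function.
\end{lemm}

\begin{proof}
We first show that $f$ is bounded. Rule~2 points up or toward $\vp^*$, and Rule~4
is never used on the bottom face, so neither leads out of the grid. If Rule~3 is
used, then $\|\vx\|\le135m+3<L$. Moreover $p_1\ge-3$, which forces
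$t\le T+18m+3<L$. Since also $t>-L$, Rule~3 is used only at interior points.

Now let $(\vx,t)$ and $(\vx',t')$ be grid points at distance one, with nonzero
values. We show that these values are not opposite.

\emph{Case 1: one of the points is on the bottom face}, say $t=-L$. Then
$\delta(t')\ge L-1$, so all points of $P^-_{t'}$ have first coordinate less than
$-3$ and play no role in Rule~3. Hence $f(\vx',t')$ is $\mu(\vx'-\vp^*)$ or
$\lambda(\vx'-\vp^*)$. As $f(\vx,t)=\mu(\vx-\vp^*)$, Lemma~\ref{lem:labels}
applies.

\emph{Case 2: neither point is on the bottom face.} The integers $x_1$ and $x'_1$
differ by at most one, so we may use the same $\epsilon$ for both points. If both
use Rule~4, their values are equal. So suppose that $(\vx,t)$ uses Rule~3, with
$\vp\in P^\epsilon_t$. Since Rule~1 did not apply to $(\vx,t)$, the exception in
(A.2) does not occur, and some $\vp'\in P^\epsilon_{t'}$ has $\|\vp-\vp'\|\le1$.
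Put $\vz=\hat\vx-\vp$ and $\vz'=\hat\vx'-\vp'$. Then $\|\vz-\vz'\|\le2$ and
$\|\vz'\|\le5$. By (A.1), every other point of $P^\epsilon_{t'}$ is at distance
at least $4$ from $\hat\vx'$. Therefore $f(\vx,t)=\mu(\vz)$ and
$f(\vx',t')=\lambda(\vz')$, and Lemma~\ref{lem:labels} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For $t\notin[0:T]$, the value $f(\vx,t)$ does not depend on $F$. For $t\in[0:T]$,
it depends on $F$ only through the points of $Q_t$ within distance $3$ of $\vx$.
(For Rule~1, recall that $\{18\vw\}=18A\setminus Q_0$.) By
Lemma~\ref{lem:particles}, we can thus answer a query to $f$ with at most $3^k$
queries to $\BO_F$. By Lemma~\ref{lem:brouwer}, we may run any algorithm for
$\ZP^d$ on $f$. Only Rule~1 gives the value $\vo$, so the algorithm returns a
point $(\vx,0)$ with $\|\vx-18\vw\|\le3$. Rounding $\vx/18$ gives $\vw$.
\end{proof}

\section{Randomized Lower Bound for $\II^k$}\label{sec:lower}

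It remains to prove Theorem~\ref{thm:idle}. We need only one fact about the
network.

\subsection{A Key Lemma}

\begin{lemm}[Half of the Routes Are Free]\label{lem:key}
Let $G$ be a routing with an idle input $\va$ and an idle output $\vb$. At least
half of the $(5m)^k$ routes from $\va$ to $\vb$ are disjoint from all routes
of~$G$.
\end{lemm}

\begin{proof}
Choose $\vc\in[1:5m]^k$ uniformly, and consider the route from $\va$ to $\vb$ via
$\vc$. Its nodes in layers $0$ and $2k$ are not used by $G$. For $j\in[1:k]$, its
node in layer $j$ is uniform among the $(5m)^j$ nodes of that layer that agree
with $\va$ in the last $k-j$ coordinates. If a route of $G$ uses one of these
nodes, then its input also agrees with $\va$ in these coordinates. There are
$m^j$ such inputs, so $G$ uses at most $m^j$ of these nodes. Hence a collision in
layer $j$ has probability at most $5^{-j}$. The same holds in layer $2k-j$, with
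outputs in place of inputs. The probability of any collision is at most
$2\sum_{j\ge1}5^{-j}=1/2$.
\end{proof}

\subsection{The Randomized Query Complexity of $\II^k$}

\begin{proof}[Proof of Theorem~\ref{thm:idle}]
Let $N=m^k-1$. Choose a full routing $F$ uniformly at random, choose one of its
$N$ routes $R$ uniformly at random, and put $G=F\setminus\{R\}$. The pair $(F,R)$
is uniform among all such pairs. So, given $G$, the route $R$ is uniform among
the routes that are disjoint from all routes of $G$.

The routing $G$ has one idle output and two idle inputs. By Lemma~\ref{lem:key},
each of these two inputs is the start of between $(5m)^k/2$ and $(5m)^k$ of the
candidates for $R$. The idle input of $F$ is the one at which $R$ does not start.
Therefore
\begin{equation}\label{eq:guess}
\Pr\big[\,\va\text{ is the idle input of }F\ \big|\ G\,\big]\le\frac23
\qquad\text{for every }\va\in A.
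\end{equation}

Take any algorithm for $\II^k$, with coin tosses $\omega$ independent of $(F,R)$.
Run it on $\BO_F$ and on $\BO_G$, with the same $\omega$. The first run returns
the idle input of $F$ with probability one. The second run is on an illegal
instance, and it may return anything or nothing. However, it depends only on
$(G,\omega)$, so by~\eqref{eq:guess} it returns the idle input of $F$ with
probability at most $2/3$. The two runs thus differ with probability at least
$1/3$. The two oracles agree outside $R$, so the runs can differ only if the
first one queries a node of $R$.

Let $q$ be the number of queries in the first run. Given $(F,\omega)$, these
queries are fixed. They meet at most $q$ of the $N$ disjoint routes of $F$, and
$R$ is still uniform among those $N$ routes. Hence
\[
\frac13\ \le\ \Pr\big[\,\text{the run on $\BO_F$ queries a node of $R$}\,\big]
\ \le\ \frac{\mathbb{E}[q]}{N}.
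\]
So the expected number of queries is at least $N/3$ on some full routing.
\end{proof}

\section{A Conjecture}

The factor $d$ in Theorem~\ref{thm:main} has a single source: the $2k$ stages of
the network follow one another along the time axis. We expect that it can be
removed, although we have not proved this.

\begin{conj}[A Dimension-Free Constant]
There is a constant $c$ such that $\RQ^d_{\ZP}(n)\ge(n/c)^{d-1}$ for every
$d\ge2$ and all $n$ that are sufficiently large in terms of $d$.
\end{conj}

\end{document}
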